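\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[subsection]
\numberwithin{equation}{section}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
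\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ld}{ld}

\begin{document}

\title{Dimension and stability in equivariant Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14E16, 14B05, 05A17}

\begin{abstract}
The contribution of a quotient singularity $\C^2/G$ to the Hilbert schemes of an orbifold surface is recorded by the punctual equivariant Hilbert schemes, which parametrise invariant subschemes supported at the origin. Brian\c{c}on and Iarrobino computed their dimension when $G$ is trivial, and the subgroups of $\mathrm{SL}_2(\C)$ are covered by the theory of quiver varieties. We prove that, for every non-trivial finite subgroup $G$ of $\mathrm{GL}_2(\C)$ without pseudo-reflections, the punctual Hilbert scheme of $n$ orbits has dimension $(2-\mu)n+O(\sqrt n)$, where $\mu$ is the minimal log discrepancy of $\C^2/G$. The order of the error term cannot be improved in general. We deduce that the first relation between the tautological classes of the equivariant Hilbert scheme occurs in complex degree $\min(\mu,1/2)\,n+O(\sqrt n)$. This establishes a stability conjecture of Johnson, together with its optimal range. Finally, we obtain consequences for a hook statistic on coloured partitions.
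\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme of $n$ points in the plane is a smooth variety of dimension $2n$ which resolves the singularities of the $n$-th symmetric power of $\C^2$ \cite{Fo}. Much of its geometry is concentrated in the punctual Hilbert scheme, that is, in the fibre over the origin. Brian\c{c}on \cite{Br} and Iarrobino \cite{Ia} showed that this fibre has dimension $n-1$, an estimate which underlies the semismallness of the resolution and Nakajima's construction of a Heisenberg action \cite{Na}. The Betti numbers were computed by Ellingsrud and Str\o mme \cite{ES1}. In degree $2k$, they stop depending on $n$ as soon as $n\geq 2k$. Equivariant Hilbert schemes play the same role for orbifold surfaces, and they have been studied extensively in connection with the McKay correspondence and the combinatorics of partitions.

Let $G$ be a non-trivial finite subgroup of $\mathrm{GL}_2(\C)$ which is small, meaning that it acts freely away from the origin. If $v$ is a representation of $G$, the equivariant Hilbert scheme $\cH^v$ parametrises the $G$-stable ideals $I$ of $\C[x,y]$ such that $\C[x,y]/I\cong v$. Those supported at the origin form the punctual Hilbert scheme $\cP^v$. A free orbit contributes one copy of the regular representation $\delta$, so the natural sequences to consider are $\cH^{v+n\delta}$ and $\cP^{v+n\delta}$, with $v$ fixed and $n$ growing. In the balanced case $v=0$, we obtain resolutions of the symmetric powers of $\C^2/G$.

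If $G\subset\mathrm{SL}_2(\C)$, then these schemes are quiver varieties, and $\cH^{n\delta}$ has the same Betti numbers as the Hilbert scheme of $n$ points on the minimal resolution of $\C^2/G$ (see \cite{Ku}). G\"ottsche's formula \cite{Go} then shows that $\cP^{n\delta}$ has dimension $n$, and that the cohomology in degree $2k$ is again stable for $n\geq 2k$.

Much less is known for the other groups. Ishii \cite{Is} proved that $\cH^{\delta}$ is still the minimal resolution. When $G$ is abelian, Maclagan and Smith \cite{MS} showed that $\cH^v$ is irreducible, Bachhuber and Gholampour \cite{BG} studied the quadratic form which gives its dimension, and Bejleri and Zaimi \cite{BZ} described how the topology of $\cH^{n\delta}$ varies with the group when $n$ is fixed. Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} reduced the computation of the classes of equivariant Hilbert schemes of surfaces to the punctual case. They calculated the first classes $[\cP^{n\delta}]$ for several cyclic groups, and observed that no formula is apparent even for the scalar group of order $3$. Recently, Gao \cite{Ga} carried out the corresponding reduction in cohomology and identified these punctual fibres as the main difficulty. As far as we know, the growth rate of their dimension has not been determined for any small group outside $\mathrm{SL}_2(\C)$. As for stability, Johnson \cite{Jo} conjectured for cyclic groups that the cohomology of $\cH^{v+n\delta}$ converges to the free algebra on the Chern classes of the tautological bundles.

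In this paper we show that both questions are governed by a single invariant of the singularity, its minimal log discrepancy $\mu$. This is a rational number in $(0,1]$, which equals $1$ exactly when $G\subset \mathrm{SL}_2(\C)$, and which equals $2/r$ for the scalar group of order $r$. We prove that, for every $G$ as above and every $v$, the dimension of $\cP^{v+n\delta}$ is $(2-\mu)n+O(\sqrt n)$ (Theorem \ref{main-general}). We also prove that the cohomology of $\cH^{v+n\delta}$ is freely generated by tautological classes up to complex degree $\min(\mu,1/2)\,n+O(\sqrt n)$, and no further (Theorem \ref{main-stab}). Thus Johnson's conjecture holds for all small groups, but the classical slope $1/2$ is correct only when $\mu\geq 1/2$.

Section 3 deals with the balanced case. With each non-trivial irreducible representation $\rho$ of $G$ we associate the divisor of ideals that have a minimal generator of type $\rho$ at the origin. By the Hilbert--Burch theorem, these divisors are locally defined by generic determinants. We show that the relative canonical divisor of the Hilbert--Chow morphism is a linear combination of them, with coefficients that do not depend on $n$. The minimal log discrepancy of the symmetric power can then be computed in two ways, from the wreath product $G\wr\mathfrak S_n$ and from the resolution. The comparison gives an exact identity (Theorem \ref{exact}), from which the dimension estimate follows with an explicit constant. In Section 4, we pass to an arbitrary $v$ by means of liaison addition.

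In Section 5, we use the dimension estimate to locate the first relation between tautological classes. In Section 6, we specialise to cyclic groups, where the results become statements about the arms and legs of partitions, and we comment on groups containing pseudo-reflections. The notation and the general facts used throughout are gathered in Section 2.

\section{Hilbert schemes for quotient singularities}

This section introduces the two objects that we want to compare, equivariant Hilbert schemes and log discrepancies. All varieties are complex, and cohomology has rational coefficients.

\subsection{Invariant ideals}\label{sec-ideals}
Let $G\neq 1$ be a small finite subgroup of $\mathrm{GL}_2(\C)$. Set $R:=\C[x,y]$ and $\m:=(x,y)$. We denote by $\Rep(G)$ the representation ring of $G$, by $\langle\, ,\rangle$ its scalar product and by $\delta$ the regular representation. For $v\in\Rep(G)$, we write $|v|$ for the dimension and $v^*$ for the dual. Let $U$ be the $G$-module spanned by $x$ and $y$, and set
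$$\omega:=\det U,\qquad \kappa:=1-U+\omega.$$
The character of $\kappa$ is $g\mapsto\det(1-g|_U)$, and it vanishes only at $g=1$. Hence, multiplication by $\kappa$ has kernel $\Z\delta$ on $\Rep(G)$, and its image on $\Q\otimes\Rep(G)$ consists of all the elements of dimension $0$.

Let $I$ be a $G$-stable ideal of $R$ of finite colength. We set $A(I):=I/\m I$ and $B(I):=\Tor_1^R(I,R/\m)$. These are the representations carried by the minimal generators and relations of $I$ at the origin. The Koszul resolution of $R/\m$ gives
\begin{equation}\label{koszul}
[A(I)]-[B(I)]=1-\kappa\,[R/I].
\end{equation}

For $v\in\Rep(G)$, let $\cH^v$ be the open and closed subscheme of $\Hilb^{|v|}(\C^2)^G$ defined by $[R/I]=v$. It may be empty. It is smooth, because $\Hilb^{|v|}(\C^2)$ is. It carries the \emph{tautological bundle} $\cV$, with fibre $R/I$, and the bundles $\cV_\rho:=\Hom_G(\rho,\cV)$ for $\rho\in\Irr(G)$. Taking invariants in the usual three-term complex for the tangent bundle of the Hilbert scheme \cite[Chapters 2 and 5]{Na}, we get the equality in $K$-theory
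\begin{equation}\label{tangent}
[T\cH^v]=\big(\cV+\omega^*\otimes\cV^*-\kappa^*\otimes\cV^*\otimes\cV\big)^G.
\end{equation}
So $\cH^v$ has pure dimension $d(v):=\langle v,1\rangle+\langle\omega v,1\rangle-\langle\kappa v,v\rangle$, and we have $d(v+n\delta)=d(v)+2n$.

The morphism $\cH^v\to\Sym^{|v|}(\C^2)$ is projective. Its reduced fibre over $|v|\cdot[0]$ is the \emph{punctual Hilbert scheme} $\cP^v$. The scaling action of $\C^\times$ contracts the symmetric power to this point. It follows that $\cP^v$ is non-empty whenever $\cH^v$ is, that $H^*(\cH^v)\cong H^*(\cP^v)$, and that this cohomology is pure (see \cite[\S1.3]{HRV}).

\begin{lemma}\label{monotone}
If $\cP^v\neq\emptyset$, then $\dim\cP^{v+\delta}\geq\dim\cP^v$.
\end{lemma}

\begin{proof}
For $p\neq 0$, the fibre of $\cH^{v+\delta}$ over the cycle $|v|\cdot[0]+\sum_{g\in G}[gp]$ contains a copy of $\cP^v$. We let $p$ tend to $0$ and use the upper semicontinuity of the fibre dimension of a proper morphism.
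\end{proof}

\begin{lemma}\label{existence}
Let $v\in\Rep(G)$ and let $W$ be a finite dimensional $G$-module. There exist $m\in\Z$ and $I\in\cP^{v+m\delta}$ such that $I\subset\m$ and $A(I)$ contains $W$. In particular, $\cP^{v+n\delta}\neq\emptyset$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $G$-modules $A\supset W$ and $B\neq0$ with $[A]-[B]=1-\kappa v$. We have $\dim A=\dim B+1$. We also have $\det A\cong\det B$, since $\det(Uv)=\det(v)\det(\omega v)$. Consider the equivariant $R$-linear maps $\Phi:B\otimes R\to A\otimes\m$. As $G$ acts freely on $\C^2\setminus\{0\}$, they take every value of $\Hom_\C(B,A)$ at every point $p\neq0$. They form a finitely generated $R^G$-module, so the same is true of a finite dimensional space of such maps. The non-injective maps have codimension $2$ in $\Hom_\C(B,A)$. Therefore, a general $\Phi$ in this space is injective at all but finitely many points.

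By the Hilbert--Burch theorem, the ideal $I$ of maximal minors of $\Phi$ is isomorphic to the cokernel of $\Phi:B\otimes R\to A\otimes R$. The isomorphism is equivariant because $\det A\cong\det B$. Thus $A(I)\cong A$ and $B(I)\cong B$, and \eqref{koszul} yields $[R/I]\in v+\Z\delta$. Replacing $I$ by its $\m$-primary component changes neither $A(I)$ nor $B(I)$. The last assertion follows from Lemma \ref{monotone}.
\end{proof}

\subsection{Log discrepancies}
Let $Y$ be a normal variety of dimension $N$ whose canonical divisor is $\Q$-Cartier. If $E$ is a prime divisor on a smooth variety $Y'$ with a birational morphism to $Y$, its \emph{log discrepancy} is $\ld_Y(E):=1+\ord_E(K_{Y'/Y})$. The \emph{minimal log discrepancy} of $Y$ at a point is the infimum of $\ld_Y(E)$ over all $E$ whose centre is this point. If $Y$ has quotient singularities, then all log discrepancies are positive \cite[Proposition 5.20]{KM}.

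We will use the following estimate twice. Suppose that $Y$ is smooth, and that $u,f_1,\ldots,f_N$ are rational functions such that $u\,df_1\wedge\cdots\wedge df_N$ generates the canonical sheaf at the generic point of the centre of $E$. Since the form $\bigwedge_i df_i/f_i$ has at most a simple pole along $E$, we have
\begin{equation}\label{logform}
\ld_Y(E)\geq\ord_E(u)+\sum_{i=1}^N\ord_E(f_i).
\end{equation}

Let $g\in\mathrm{GL}_N(\C)$ have finite order. We write its eigenvalues on linear forms as $\exp(2\pi\sqrt{-1}\,\theta_i)$ with $0<\theta_i\leq1$, and we set $\alpha(g):=\theta_1+\cdots+\theta_N$. The next result is a well-known form of the Reid--Tai criterion (see \cite{Re,Bo}). We recall the argument.

\begin{Prop}\label{reidtai}
Let $\Gamma\subset\mathrm{GL}_N(\C)$ be a finite group without pseudo-reflections. The minimal log discrepancy of $Y=\C^N/\Gamma$ at the origin is attained, and it is equal to $\min_{g\in\Gamma}\alpha(g)$.
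\end{Prop}

\begin{proof}
Let $E$ be centred at the origin, and let $F$ be a divisor over $\C^N$ lying above $E$, with ramification index $e$. The quotient map is \'etale in codimension $1$, so $\ld_{\C^N}(F)=e\ld_Y(E)$ \cite[proof of Proposition 5.20]{KM}. The inertia group of $F$ has a generator $g$ which multiplies a uniformiser by $\exp(2\pi\sqrt{-1}/e)$, up to terms of higher order. If $z_1,\ldots,z_N$ are linear coordinates diagonalising $g$, then $\ord_F(z_i)/e$ is positive and congruent to $\theta_i$ modulo $1$. By \eqref{logform}, we get $\ld_Y(E)\geq\alpha(g)$.

Conversely, let $g\in\Gamma$. In coordinates diagonalising $g$, the monomial valuation with weights $\theta_1,\ldots,\theta_N$ is divisorial and has log discrepancy $\alpha(g)$. It takes integer values on $\Gamma$-invariant polynomials. Its restriction to $\C(Y)$ is thus $q\ord_E$, for some $E$ centred at the origin and some integer $q\geq1$, and $\ld_Y(E)=\alpha(g)/q\leq\alpha(g)$.
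\end{proof}

From now on, we denote by
$$\mu:=\min_{g\in G}\alpha(g)$$
the minimal log discrepancy of $\C^2/G$ at the origin. For $g\neq1$, we have $\alpha(g)+\alpha(g^{-1})=2$, and $\alpha(g)=1$ if and only if $\det g=1$. So $0<\mu\leq1$, with equality if and only if $G\subset\mathrm{SL}_2(\C)$.

\subsection{Tautological classes}
The following proposition is obtained by the diagonal argument of Ellingsrud--Str\o mme \cite{ES2} and Beauville \cite{Be}. We give the details, because we need irreducibility for non-abelian groups as well.

\begin{Prop}\label{generation}
If $\cH^v\neq\emptyset$, then the algebra $H^*(\cH^v)$ is generated by the Chern classes of the bundles $\cV_\rho$. In particular, $\cH^v$ is irreducible, it has no odd cohomology, and $H^{2k}(\cH^v)$ has Hodge type $(k,k)$.
\end{Prop}

\begin{proof}
Write $\cH:=\cH^v$ and $d:=d(v)$, and let $\mathcal T\subset H^*(\cH)$ be the subalgebra generated by these classes. Let $G$ act on $\PP^2\supset\C^2$, fixing the equation of the line at infinity. The closure $\overline\cH$ of $\cH$ in $\Hilb^{|v|}(\PP^2)^G$ is a union of connected components, so it is smooth and projective. Let $\mathcal E$ be the perfect complex on $\cH\times\overline\cH$ whose fibre at a pair of ideal sheaves $(I,J)$ is $\mathrm{RHom}_{\PP^2}(I,J)^G$.

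By the projective bundle theorem, the universal ideal on $\cH\times\PP^2$ has equivariant class $[\cI]=\sum_{i=0}^2\beta_i\boxtimes\cO(-i)$. The $\beta_i$ are obtained by a unitriangular system from the direct images of $\cI(j)$ for $j=0,1,2$, whose classes are $H^0(\cO(j))-\cV$. They are therefore $\Rep(G)$-linear combinations of $1$ and $\cV$. Decomposing the universal ideal of $\overline\cH$ in the same basis, we see that $[\mathcal E]$ is a sum of external products whose first factor is $1$ or some $\cV_\rho^*$. Hence, the Chern classes of $-[\mathcal E]$ belong to $\mathcal T\otimes H^*(\overline\cH)$. We also see that the rank of $\mathcal E$ is constant on $\cH\times\cH$, and thus on $\cH\times\overline\cH$.

By Serre duality, $\Ext^2(I,J)=0$. Moreover, $\Hom(I,J)$ is the trivial representation if $I=J$ and is zero otherwise, while $\Ext^1(I,I)^G=T_I\cH$. So $\mathcal E$ is represented by a map of vector bundles $W^0\to W^1$ with $\operatorname{rk}W^1-\operatorname{rk}W^0=d-1$, which fails to be injective exactly on the graph of the inclusion $\cH\subset\overline\cH$. This graph has the expected codimension $d$. By the Porteous formula \cite[Theorem 14.4]{Fu}, the class $c_d(-[\mathcal E])$ is a combination of its connected components with coefficients $m_i>0$.

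Let $\xi\in H^*(\overline\cH)$. The class $p_{1*}(c_d(-[\mathcal E])\cup p_2^*\xi)$ belongs to $\mathcal T$, and it is equal to $m_i\xi$ on the $i$-th component of $\cH$. Since $H^*(\cH)$ is pure, the restriction $H^*(\overline\cH)\to H^*(\cH)$ is surjective \cite[Corollaire 3.2.17]{De}. We conclude that $\mathcal T=H^*(\cH)$.
\end{proof}

Let $\Lambda$ be the polynomial algebra over $\Q$ in indeterminates $c_{\rho,i}$ of degree $i$, for $\rho\in\Irr(G)$ and $i\geq1$. For fixed $v$, we have surjective homomorphisms
$$\varphi_n:\Lambda\longrightarrow H^{2*}(\cH^{v+n\delta}),\qquad c_{\rho,i}\longmapsto c_i(\cV_\rho).$$
We denote by $s_v(n)$ the smallest degree of a non-zero homogeneous element of $\operatorname{Ker}\varphi_n$. Johnson's conjecture \cite{Jo}, which we state for all small groups, reads as follows.

\begin{conj}\label{johnson}
We have $s_v(n)\to\infty$ as $n\to\infty$. In particular, the polynomials $\sum_k b_{2k}(\cH^{v+n\delta})t^k$ converge to $\prod_{i\geq1}(1-t^i)^{-|\Irr(G)|}$.
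\end{conj}

We will determine the growth of $s_v(n)$ in Section \ref{sec-stab}, after computing the dimension of $\cP^{v+n\delta}$.

\section{Dimension in the balanced case}\label{sec-bal}

In this section, we describe the relative canonical divisor of the Hilbert--Chow morphism in terms of generators and relations of ideals. This description allows us to convert log discrepancies into codimensions. We fix $n\geq1$ and we write $\cH:=\cH^{n\delta}$ and $\cP:=\cP^{n\delta}$. All codimensions are taken in $\cH$, which is irreducible of dimension $2n$.

\subsection{The Hilbert--Chow morphism}
Since $1-\omega$ has dimension $0$, there exist unique rational numbers $\gamma_\rho$, indexed by the non-trivial irreducible representations of $G$, such that
\begin{equation}\label{gamma}
\kappa\sum_{\rho\neq1}\gamma_\rho\,\rho^*=1-\omega.
\end{equation}
They depend only on $G$. We set $\|\gamma\|:=(\sum_{\rho\neq1}\gamma_\rho^2)^{1/2}$. Our goal is the following estimate.

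\begin{Th}\label{main-bal}
We have $\big|\dim\cP^{n\delta}-(2-\mu)n\big|\leq\|\gamma\|\sqrt{2n}$ for all $n\geq 1$.
\end{Th}

Let $X:=\C^2/G$ and $X^\circ:=X\setminus\{0\}$. Let $Y:=\Sym^n(X)=\C^{2n}/\Gamma$, where $\Gamma:=G\wr\mathfrak S_n$. The group $\Gamma$ contains no pseudo-reflections, so a multiple of $K_Y$ is trivial. Sending $I$ to the cycle of the $R^G$-module $(R/I)^G$ defines a projective morphism
$$\pi:\cH\longrightarrow Y,$$
whose fibre over the origin is supported on $\cP$. Over $Y^\circ:=\Sym^n(X^\circ)$, this is the Hilbert--Chow morphism of the smooth surface $X^\circ$, which is birational and crepant. Note that $Y\setminus Y^\circ$ has codimension $2$ in $Y$.

\begin{lemma}\label{mldY}
The minimal log discrepancy of $Y$ at the origin is $\mu n$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{reidtai}. The value of $\alpha$ on an element of $\Gamma$ is a sum over the cycles of the underlying permutation. Consider a cycle of length $k$, and let $g\in G$ be its cycle product, with exponents $\theta_1,\theta_2$. The exponents of the cycle are the numbers $(\theta_i+j)/k$ with $i=1,2$ and $0\leq j<k$. Their sum is $\alpha(g)+k-1$, which is at least $k\mu$ because $\mu\leq 1$. So $\alpha\geq\mu n$ on $\Gamma$, and equality holds at $(g,\ldots,g)$ when $\alpha(g)=\mu$.
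\end{proof}

\subsection{Generators and relations at the origin}
For $I\in\cH$ and $\rho\in\Irr(G)$, let $b_\rho(I)$ be the multiplicity of $\rho$ in $B(I)$. By \eqref{koszul}, we have $[A(I)]=[B(I)]+1$.

Let $\cK$ be the derived restriction to $\cH\times\{0\}$ of the universal ideal on $\cH\times\C^2$, and let $\cK_\rho:=\Hom_G(\rho,\cK)$. The fibre of $\cK$ at $I$ has cohomology $B(I)$ in degree $-1$ and $A(I)$ in degree $0$. In a neighbourhood of $I$, the complex $\cK_\rho$ is therefore represented by a matrix $M_\rho$ of regular functions vanishing at $I$. If $\rho\neq1$, this matrix is square of size $b_\rho(I)$. For $I'$ in this neighbourhood, we have $b_\rho(I')=\dim\operatorname{Ker}M_\rho(I')$.

\begin{lemma}\label{versal}
The entries of the matrices $M_\rho$, for all $\rho\in\Irr(G)$ together, have linearly independent differentials at $I$.
\end{lemma}

\begin{proof}
We may assume that $I\subset\m$, since otherwise there are no entries. Write $A:=A(I)$ and $B:=B(I)$. The differentials define a linear map $T_I\cH\to\Hom_G(B,A)$, and we must show that it is surjective. A tangent vector $\operatorname{Spec}\C[\varepsilon]\to\cH$ is sent to $\psi$ if the pull-back of $\cK$ is represented by $\varepsilon\psi:B[\varepsilon]\to A[\varepsilon]$.

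Let $\psi\in\Hom_G(B,A)$, and choose an equivariant minimal resolution
$$0\longrightarrow B\otimes R_\m\stackrel{\Phi}{\longrightarrow}A\otimes R_\m\longrightarrow IR_\m\longrightarrow0.$$
By the Hilbert--Burch theorem over an Artinian base \cite[\S8]{Ha}, the maximal minors of $\Phi+\varepsilon\psi$ define a flat deformation of $R_\m/IR_\m$, whose ideal is resolved by $\Phi+\varepsilon\psi$. This ideal is $G$-stable, and its resolution is equivariant since $\det A\cong\det B$. Keeping the subscheme constant away from the origin, we obtain a tangent vector to $\cH$ at $I$. As $\Phi$ vanishes at the origin, this vector is sent to $\psi$.
\end{proof}

Let $\rho\neq1$. The complex $\cK_\rho$ is acyclic on $\pi^{-1}(Y^\circ)$. So the local equations $\det M_\rho=0$ define an effective divisor $D_\rho$ on $\cH$, possibly zero, which does not meet $\pi^{-1}(Y^\circ)$ and whose class is $c_1(\cK_\rho)$. By Lemma \ref{versal}, these equations are generic determinants in disjoint sets of local coordinates. Hence, the divisors $D_\rho$ are reduced, they have no common components, and the multiplicity of $D_\rho$ at $I$ is $b_\rho(I)$.

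If $Z$ is an irreducible closed subvariety of $\cH$, we denote by $b_\rho(Z)$ the value of $b_\rho$ at a general point of $Z$. Near such a point, all the entries of the matrices $M_\rho$ vanish on $Z$. Lemma \ref{versal} thus implies that
\begin{equation}\label{squares}
\sum_{\rho\neq1}b_\rho(Z)^2\leq\codim Z.
\end{equation}

\subsection{The relative canonical divisor}
The numbers $\gamma_\rho$ can now be interpreted as discrepancies.

\begin{Prop}\label{canonical}
We have $K_{\cH/Y}=\sum_{\rho\neq1}\gamma_\rho D_\rho$. Moreover, $\gamma_\rho>-1$ whenever $D_\rho\neq0$.
\end{Prop}

\begin{proof}
Define a linear map $\ell:\Q\otimes\Rep(G)\to\Q\otimes\operatorname{Pic}(\cH)$ by $\ell(w):=c_1((w\otimes\cV)^G)$. The Koszul complex gives $[\cK]=1-\kappa\otimes\cV$, so the class of $D_\rho$ is $-\ell(\kappa\rho^*)$.

The bundle $\cV_\rho$ has rank $n|\rho|$. The first Chern class of $(\kappa^*\otimes\cV^*\otimes\cV)^G$ is therefore
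$$n\sum_{\rho,\sigma\in\Irr(G)}\langle\kappa\rho,\sigma\rangle\big(|\rho|\,c_1(\cV_\sigma)-|\sigma|\,c_1(\cV_\rho)\big).$$
This sum is zero, because $\sum_\rho|\rho|\,\kappa\rho=\kappa\delta=0$ and $\sum_\sigma|\sigma|\langle\kappa\rho,\sigma\rangle=|\kappa\rho|=0$. By \eqref{tangent}, the canonical class of $\cH$ is then $\ell(\omega-1)$. By \eqref{gamma}, this is the class of $\sum_{\rho\neq1}\gamma_\rho D_\rho$.

It follows that a positive multiple of $K_{\cH/Y}-\sum_{\rho\neq1}\gamma_\rho D_\rho$ is the divisor of a rational function $f$. This divisor does not meet $\pi^{-1}(Y^\circ)$, so $f$ is invertible on $Y^\circ$. Since $Y$ is normal and $Y\setminus Y^\circ$ has codimension $2$, the function $f$ is invertible on $Y$, and its divisor on $\cH$ is zero. Finally, any component of $D_\rho$ has log discrepancy $1+\gamma_\rho$ over $Y$, and this number is positive.
\end{proof}

\subsection{Dimension and discrepancy}
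The coefficients $\gamma_\rho$ can have either sign, and a valuation can take large values on the $D_\rho$. The next proposition shows that, among the divisors with a given centre, the ordinary blow-up always has the smallest log discrepancy. The local calculation is an elementary version of the one made for determinantal varieties by Docampo \cite{Do}.

\begin{Prop}\label{blowup}
Let $E$ be a prime divisor over $\cH$ with centre $Z$. Then
$$\ld_Y(E)\geq\codim Z+\sum_{\rho\neq1}\gamma_\rho\,b_\rho(Z),$$
with equality if $\ord_E$ is the order of vanishing at the generic point of $Z$.
\end{Prop}

\begin{proof}
Set $c:=\codim Z$ and $b_\rho:=b_\rho(Z)$. By Proposition \ref{canonical},
\begin{equation}\label{change}
\ld_Y(E)=\ld_\cH(E)+\sum_{\rho\neq1}\gamma_\rho\ord_E(D_\rho).
\end{equation}
If $\ord_E$ is the order of vanishing along $Z$, then $\ld_\cH(E)=c$ and $\ord_E(D_\rho)=b_\rho$, which gives the case of equality.

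Let now $E$ be arbitrary. By Lemma \ref{versal}, at a general point of $Z$ we can choose local coordinates $z_1,\ldots,z_{2n}$ such that $Z$ is defined by $z_1=\cdots=z_c=0$, and such that the entries of the matrices $M_\rho$, for $\rho\neq1$, are among $z_1,\ldots,z_c$. We have $\ord_E(z_i)\geq1$ for $i\leq c$, and $\ord_E(z_i)\geq0$ for all $i$.

We apply Gaussian elimination to each $M_\rho$, choosing at every step a pivot of minimal order along $E$. After permuting rows and columns, we obtain
$$M_\rho=L_\rho\cdot\operatorname{diag}(p_{\rho,1},\ldots,p_{\rho,b_\rho})\cdot N_\rho.$$
Here $L_\rho$ and $N_\rho$ are lower and upper unitriangular, their entries have non-negative order, and $\ord_E(p_{\rho,i})\geq1$. Let us replace the entries of $M_\rho$ by the pivots and the non-constant entries of $L_\rho$ and $N_\rho$. The $i$-th step of the elimination divides $2(b_\rho-i)$ entries by $p_{\rho,i}$, so this change of variables has Jacobian $\pm\prod_ip_{\rho,i}^{2(b_\rho-i)}$. Applying \eqref{logform} to the form $dz_1\wedge\cdots\wedge dz_{2n}$, we get
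$$\ld_\cH(E)\geq c-\sum_{\rho\neq1}b_\rho^2+\sum_{\rho\neq1}\sum_{i=1}^{b_\rho}\big(2(b_\rho-i)+1\big)\ord_E(p_{\rho,i}).$$
Since $\ord_E(D_\rho)=\sum_i\ord_E(p_{\rho,i})$, Equation \eqref{change} yields
$$\ld_Y(E)\geq c-\sum_{\rho\neq1}b_\rho^2+\sum_{\rho\neq1}\sum_{i=1}^{b_\rho}\big(2(b_\rho-i)+1+\gamma_\rho\big)\ord_E(p_{\rho,i}).$$
If $b_\rho>0$, then $D_\rho\neq0$, and so $\gamma_\rho>-1$. All the coefficients in the double sum are thus positive, and we may replace each $\ord_E(p_{\rho,i})$ by $1$. The inner sum becomes $b_\rho^2+\gamma_\rho b_\rho$, as required.
\end{proof}

A divisor is centred at the origin of $Y$ if and only if its centre on $\cH$ is contained in $\cP$. Combining Proposition \ref{blowup} with Lemma \ref{mldY}, we obtain the following identity.

\begin{Th}\label{exact}
As $Z$ runs over the irreducible closed subvarieties of $\cP^{n\delta}$, we have
$$\min_Z\Big(\codim Z+\sum_{\rho\neq1}\gamma_\rho\,b_\rho(Z)\Big)=\mu n.$$
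\end{Th}

Now, by \eqref{squares} and the Cauchy--Schwarz inequality, every such $Z$ satisfies
$$\Big|\sum_{\rho\neq1}\gamma_\rho\,b_\rho(Z)\Big|\leq\|\gamma\|\sqrt{\codim Z}\leq\|\gamma\|\sqrt{2n}.$$
Therefore, $\min_Z\codim Z=2n-\dim\cP$ differs from $\mu n$ by at most $\|\gamma\|\sqrt{2n}$. This completes the proof of Theorem \ref{main-bal}.

\begin{exa}
If $G\subset\mathrm{SL}_2(\C)$, then $\mu=1$ and all $\gamma_\rho$ vanish, so we recover the equality $\dim\cP^{n\delta}=n$. For every other small group, we have $\dim\cP^{n\delta}>n$ when $n$ is large, and so $\pi$ is not semismall.
\end{exa}

\begin{exa}\label{scalar}
Let $G$ be the scalar group of order $r\geq3$, and write $U=2\chi$. Then $\mu=2/r$, and $\gamma_{\chi^k}=2k/r-1$ for $0<k<r$. For $m\geq1$, consider the ideal
$$I:=(x^{rm})+y^{r-1}(x^r,y^r)^{m-1}.$$
It has one generator of degree $rm$, $m$ generators of degree $rm-1$, and $m$ relations of degree $rm+r-1$. By \eqref{koszul} and a count of monomials, $I\in\cP^{n\delta}$ with $2n=rm^2+(r-2)m$.

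The graded space $T_I\cH$ embeds in $\Ext^1_R(I,I)^G$, which is a quotient of $\Hom_G(B(I),I)$. An equivariant map of negative degree must send the relations into the part of $I$ of degree $rm-1$, which has dimension $m$. So the negative part of $T_I\cH$ has dimension at most $m^2$. By the theorem of Bia\l ynicki-Birula \cite{BB}, the ideals that have a limit when the plane is dilated by a factor tending to infinity include a subvariety of codimension at most $m^2$. These ideals belong to $\cP$, whence
$$\dim\cP^{n\delta}\geq2n-m^2=(2-\mu)n+(1-2/r)m.$$
As $m$ has order $\sqrt n$, the error term of Theorem \ref{main-bal} cannot be replaced by $o(\sqrt n)$.
\end{exa}

\section{Dimension in the general case}

If $v\notin\Z\delta$, then $\cH^{v+n\delta}$ need not be birational to a symmetric power, and the complexes $\cK_\rho$ need not have rank $0$. We reduce to the balanced case by changing the class of an ideal at the cost of $O(\sqrt n)$ additional orbits.

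\subsection{Liaison addition}
The operation that we use is Schwartau's liaison addition \cite{Sc}, performed with invariant polynomials.

\begin{lemma}\label{addition}
Let $w\neq0$ be such that $\cP^w\neq\emptyset$. There exists a constant $C>0$ such that
$$\dim\cP^u\leq\dim\cP^{u+w+j\delta}+1$$
for all $u\neq0$ with $\cP^u\neq\emptyset$ and all integers $j\geq C\sqrt{|u|}$.
\end{lemma}

\begin{proof}
Fix $J\in\cP^w$. Taking powers of a homogeneous system of parameters of $R^G$, we find coprime homogeneous polynomials $f',f''\in J\cap R^G$ of the same degree $e$. The polynomials $f_\tau:=f'+\tau f''$, for $\tau\in\C$, are pairwise coprime.

Let $I\in\cP^u$. By a dimension count, $I$ contains a non-zero polynomial of degree at most $\sqrt{2|u|}$. The product $h$ of its translates by $G$ belongs to $I\cap R^G$. Choose $\tau$ such that $f:=f_\tau$ is coprime to $h$. We now work in $R_\m$, whose ideals of finite colength we identify with the corresponding ideals of $R$. By \eqref{koszul}, we have $[R_\m/(f,h)]=i\delta$ for some integer $i$, and B\'ezout's theorem gives $i\leq e\sqrt{2|u|}$.

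Set $I':=fI+hJ$. The map $R_\m^2\to(f,h)$, $(p,q)\mapsto pf+qh$, is equivariant and surjective. Its kernel is generated by $(h,-f)$, which belongs to $I\oplus J$. We deduce an isomorphism
$$(f,h)/I'\cong R_\m/I\oplus R_\m/J,$$
under which $f$ corresponds to $(1,0)$. It follows that $I'\in\cP^{u+w+i\delta}$ and that $I=(I':f)$.

Thus $\cP^u$ is covered by the images of finitely many constructible maps $(\tau,I')\mapsto(I':f_\tau)$, defined on constructible subsets of $\C\times\cP^{u+w+i\delta}$ with $0\leq i\leq e\sqrt{2|u|}$. By Lemma \ref{monotone}, we can take $C:=e\sqrt2$.
\end{proof}

\subsection{The dimension of the punctual Hilbert scheme}
We can now remove the assumption of Section \ref{sec-bal}. In what follows, the implied constants depend on $G$ and $v$ only.

\begin{Th}\label{main-general}
For every $v\in\Rep(G)$, we have $\dim\cP^{v+n\delta}=(2-\mu)n+O(\sqrt n)$ as $n\to\infty$.
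\end{Th}

\begin{proof}
By Lemma \ref{existence}, there exist non-zero classes $w=v+m\delta$ and $w'=-v+m'\delta$ such that $\cP^w$ and $\cP^{w'}$ are non-empty. Lemma \ref{addition}, applied to $w'$ and $u=v+n\delta$, gives
$$\dim\cP^{v+n\delta}\leq\dim\cP^{n_1\delta}+1\quad\text{for some } n_1=n+O(\sqrt n).$$
Let $C$ be the constant attached to $w$. Set $j:=\lceil C\sqrt{n|G|}\,\rceil$ and $n_2:=n-m-j$, so that $1\leq n_2\leq n$ for large $n$. The same lemma, applied to $w$ and $u=n_2\delta$, gives
$$\dim\cP^{n_2\delta}\leq\dim\cP^{v+n\delta}+1.$$
We conclude with Theorem \ref{main-bal}.
\end{proof}

\section{Stability in cohomology}\label{sec-stab}

We now return to Conjecture \ref{johnson}. We fix $v$ and we write $\cH_n:=\cH^{v+n\delta}$, $\cP_n:=\cP^{v+n\delta}$ and $s(n):=s_v(n)$. Adding a multiple of $\delta$ to $v$ only shifts the index $n$. By Lemmas \ref{monotone} and \ref{existence}, we may thus assume that $\cH_n$ is non-empty exactly when $n\geq0$.

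\subsection{The stable cohomology}
We first identify the limit, with no control on the speed of convergence.

\begin{lemma}\label{kernels}
We have $\operatorname{Ker}\varphi_{n+1}\subset\operatorname{Ker}\varphi_n$ for all $n\geq0$, and $\bigcap_n\operatorname{Ker}\varphi_n=0$.
\end{lemma}

\begin{proof}
Fix a $G$-invariant Hermitian norm on $\C^2$ and a unit vector $p$. For $I\in\cH_n$, let $\nu(I)$ be the radius of the smallest closed ball centred at $0$ which contains the support of $R/I$. Adding the orbit of $(1+\nu(I))p$ defines a continuous map $\cH_n\to\cH_{n+1}$. It pulls $\cV_\rho$ back to the sum of $\cV_\rho$ and a trivial bundle, whence the first assertion.

Let $k\geq1$. By Lemma \ref{existence}, there is an ideal $I$ in some $\cH_m$ such that $A(I)$ contains $2k\delta$. The $G$-stable ideals $I'$ with $\m I\subset I'\subset I$ and $[I/I']=k\delta$ form a product of Grassmannians inside $\cH_{m+k}$, with one factor for each $\rho\in\Irr(G)$. On this product, $\cV_\rho$ has the same Chern classes as the universal quotient bundle of the factor indexed by $\rho$. Both universal bundles of each factor have rank at least $k$, so these classes satisfy no relation of degree at most $k$. Hence, $\varphi_{m+k}$ is injective in these degrees.
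\end{proof}

Let $T_n(t):=\sum_kb_{2k}(\cH_n)t^k$, with $T_{-1}=0$. We denote by $e_n$ the order of vanishing of $T_n-T_{n-1}$ at $t=0$, which is infinite if $T_n=T_{n-1}$. Proposition \ref{generation} and Lemma \ref{kernels} show that
\begin{equation}\label{smin}
s(n)=\min_{m>n}e_m.
\end{equation}

\subsection{Generating series}
Let $E(\cdot)$ denote the Hodge--Deligne polynomial with compact supports, and let $L:=E(\C)$. By Proposition \ref{generation} and Poincar\'e duality, we have $E(\cH_n)=L^{d(v)+2n}\,T_n(L^{-1})$. As in \cite{GLM}, we separate a subscheme into its part at the origin and the rest, and we get
$$E(\cH_n)=\sum_{j=0}^nE(\cP_{n-j})\,E(\Hilb^j(X^\circ)).$$
Since $E(X^\circ)=L^2-1$, G\"ottsche's formula, extended to quasi-projective surfaces by Cheah \cite{Ch}, gives
$$\sum_{j\geq0}E(\Hilb^j(X^\circ))\,z^j=\prod_{i\geq1}\frac{1-L^{i-1}z^i}{1-L^{i+1}z^i}.$$
By induction, $E(\cP_n)$ is a polynomial in $L$. Its degree is $\dim\cP_n$, and its leading coefficient is the number of irreducible components of this dimension.

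Set $t:=L^{-1}$ and $Q_n(t):=t^{d(v)+2n}E(\cP_n)$. The lowest term of $Q_n$ is a positive multiple of $t^{q_n}$, where $q_n$ is the codimension of $\cP_n$ in $\cH_n$. We have $q_0=0$, because $\cP_0=\cH_0$. So Theorem \ref{main-general} provides a constant $C$ such that
\begin{equation}\label{qn}
|q_n-\mu n|\leq C\sqrt n\quad\text{for all }n\geq0.
\end{equation}
The formulas above can be rewritten as
\begin{equation}\label{series}
\sum_{n\geq0}(T_n-T_{n-1})z^n=\frac{F}{1-tz^2}\sum_{n\geq0}Q_nz^n,
\qquad\text{where}\quad F:=\frac{\prod_{i\geq1}(1-t^{i+1}z^i)}{\prod_{i\geq3}(1-t^{i-1}z^i)}.
\end{equation}
Note that every monomial $t^kz^j$ occurring in $F$ or in $F^{-1}$ satisfies $k\geq2j/3$.

\subsection{The stable range}
In \eqref{series}, the factor $(1-tz^2)^{-1}$ comes from collisions of two free orbits and has slope $1/2$, while the punctual series has slope $\mu$. The stable range is given by the smaller of the two.

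\begin{Th}\label{main-stab}
For every $v\in\Rep(G)$, we have
$$s_v(n)=\min(\mu,1/2)\,n+O(\sqrt n).$$
If $\mu>1/2$, then $s_v(n)=n/2+O(1)$. In particular, Conjecture \ref{johnson} holds.
\end{Th}

\begin{proof}
Suppose first that $\mu>1/2$, and give the monomial $t^kz^j$ the weight $2k-j$. By \eqref{qn}, the sequence $2q_m-m$ tends to infinity. Let $\eta$ be its minimum, attained at $m_0$. All monomials of $\sum Q_nz^n$ have weight at least $\eta$, and those of weight $\eta$ have positive coefficients. All monomials of $F-1$ have positive weight, while $tz^2$ has weight $0$. Hence, all monomials of \eqref{series} have weight at least $\eta$, and there is no cancellation in weight $\eta$. This means that $e_m\geq(m+\eta)/2$ for all $m$, with equality for $m=m_0+2j$, $j\geq0$. By \eqref{smin}, we obtain $s(n)=n/2+O(1)$.

Suppose now that $\mu\leq1/2$. Every monomial $t^kz^j$ of $F/(1-tz^2)$ satisfies $k\geq j/2$. So \eqref{qn} and \eqref{series} give
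\begin{equation}\label{lower}
e_n\geq\min_{0\leq m\leq n}\Big(q_m+\frac{n-m}2\Big)\geq\mu n-C\sqrt n,
\end{equation}
and thus $s(n)\geq\mu n-O(\sqrt n)$.

For the opposite inequality, we multiply \eqref{series} by $(1-tz^2)F^{-1}$, whose monomials satisfy $k\geq(2j-1)/3$. Let $N\geq0$. Since $t^{q_N}z^N$ occurs in the product, there exists $m\leq N$ such that
\begin{equation}\label{upper}
e_m+\frac{2(N-m)-1}3\leq q_N\leq\mu N+C\sqrt N.
\end{equation}
Combining this with \eqref{lower}, we get $(2/3-\mu)(N-m)\leq2C\sqrt N+1/3$, whence $N-m\leq12C\sqrt N+2$. Given $n$, we choose $N=n+O(\sqrt n)$ such that $N-12C\sqrt N-2>n$. Then $m>n$, and \eqref{smin} and \eqref{upper} yield $s(n)\leq e_m\leq\mu n+O(\sqrt n)$.
\end{proof}

\begin{exa}
For the scalar group of order $r$, the slope is $1/2$ if $r\leq4$ and $2/r$ if $r\geq4$. In particular, no linear stable range holds for all groups at once. For $r=3$ and $v=0$, the computations of \cite{GLM} give
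$$T_1=1+t,\quad T_2=1+3t+3t^2+t^3,\quad T_3=1+3t+7t^2+6t^3+2t^4,\quad T_4=1+3t+9t^2+\cdots+4t^5,$$
while the limit is $1+3t+9t^2+22t^3+\cdots$. The degrees $1,3,4,5$ of these polynomials are the dimensions of the punctual Hilbert schemes, to be compared with $(2-\mu)n=4n/3$.
\end{exa}

\section{Dimension and stability in other settings}

We end with the combinatorial form that our results take for cyclic groups, and with some comments on the hypotheses.

\subsection{Hooks in coloured partitions}
Let $r\geq2$, let $a$ be an integer coprime to $r$, and let $\zeta:=\exp(2\pi\sqrt{-1}/r)$. Let $G$ be generated by $(x,y)\mapsto(\zeta x,\zeta^ay)$. If $\{\cdot\}$ denotes the fractional part, we have
$$\mu=\min_{0<j<r}\big(\{j/r\}+\{aj/r\}\big).$$
We identify a partition $\lambda$ with the set of boxes $(i,j)\in\Z_{\geq0}^2$ such that $i<\lambda_{j+1}$. The box $(i,j)$ corresponds to the monomial $x^iy^j$, and its \emph{colour} is $i+aj$ modulo $r$. The \emph{content} of $\lambda$ is the element of $\Z^r\cong\Rep(G)$ which counts the boxes of each colour, so that $\delta=(1,\ldots,1)$. Measuring arms in the direction of $x$ and legs in the direction of $y$, we set
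$$w(\lambda):=\sharp\{\square\in\lambda\mid\operatorname{arm}(\square)>0\ \text{ and }\ \operatorname{arm}(\square)\equiv a(\operatorname{leg}(\square)+1)\bmod r\}.$$
For $a=-1$, the congruence says that the hook length is divisible by $r$, and such hooks are counted by the classical theory of cores and quotients. For arbitrary $a$, we have the following result.

\begin{Cor}
Let $v\in\Z^r$, and let $\Pi_n$ be the set of partitions of content $v+n\delta$.
\begin{enumerate}
\item The maximum of $w$ on $\Pi_n$ is $(2-\mu)n+O(\sqrt n)$.
\item For every $k$, the number of $\lambda\in\Pi_n$ with $w(\lambda)=k$ is at most the number of $r$-tuples of partitions of total size $k$. The smallest $k$ for which the inequality is strict is $\min(\mu,1/2)\,n+O(\sqrt n)$.
\end{enumerate}
\end{Cor}

\begin{proof}
We use the cell decomposition of \cite{ES1}, as in \cite{GLM,BZ}. The fixed points of the diagonal torus on $\cH^{v+n\delta}$ are the monomial ideals indexed by $\Pi_n$. The tangent weights at $\lambda$ are the $G$-invariant monomials among $x^{-\operatorname{arm}(\square)-1}y^{\operatorname{leg}(\square)}$ and $x^{\operatorname{arm}(\square)}y^{-\operatorname{leg}(\square)-1}$, for $\square\in\lambda$. For a grading with $\deg x\gg\deg y>0$, exactly $w(\lambda)$ of them have positive degree. Under the corresponding weighted dilations, an ideal has a limit at infinity if and only if it is supported at the origin. So $\cP^{v+n\delta}$ is paved by affine spaces of dimensions $w(\lambda)$, and $b_{2k}(\cH^{v+n\delta})$ is the number of $\lambda\in\Pi_n$ with $w(\lambda)=k$. It remains to apply Theorem \ref{main-general}, Proposition \ref{generation} and Theorem \ref{main-stab}.
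\end{proof}

\subsection{Other groups and further questions}
The assumption that $G$ is small cannot be dropped from Conjecture \ref{johnson}. Suppose that $G$ is generated by $(x,y)\mapsto(\zeta x,y)$, and that $[R/I]=n\delta$. For $0<i<r$, multiplication by $x^i$ maps $(R/I)^G$ onto another isotypic component of the same dimension, so $I$ is generated by invariants. Thus $\cH^{n\delta}$ is the ordinary Hilbert scheme of $n$ points of $\C^2/G\cong\C^2$, and its stable cohomology has one generator in each degree instead of $r$. For groups with pseudo-reflections, the kernel of multiplication by $\kappa$ is larger than $\Z\delta$, and one should presumably let the number of non-free orbits grow as well.

Even for small groups, we have not determined the exact value of $\dim\cP^{n\delta}$. Theorem \ref{exact} and Example \ref{scalar} indicate that the term of order $\sqrt n$ depends on which representations $B(I)$ can occur for a given $n$. It would be interesting to find its extreme values, and to describe the irreducible components of $\cP^{n\delta}$ in these terms.

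\end{document}
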